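\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\tx}{\tilde{x}}
\newcommand{\ty}{\tilde{y}}
\newcommand{\pd}[1]{\frac{\partial f}{\partial #1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\blfootnote[1]{\begingroup\renewcommand\thefootnote{}%
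\footnote{#1}\addtocounter{footnote}{-1}\endgroup}

\begin{document}

\title{The Chow Form of the Essential Variety from a Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Fl{\o}ystad, Kileel and Ottaviani found a $20\times20$ skew-symmetric matrix that tests whether six point correspondences come from two calibrated cameras. We give a short proof of their theorem, with no free resolutions, plethysms or machine computation. The matrix consists of the coefficients of one $7\times7$ Jacobian determinant, and its Pfaffian is the Chow form of the essential variety.
\end{abstract}

\blfootnote{\textit{2020 Mathematics Subject Classification.} 14C05, 13P15, 14M12, 68T45.}
\blfootnote{\textit{Key words and phrases.} Essential variety, Chow form, Jacobian, quaternions, calibrated cameras.}

\section{Introduction}\label{sec:intro}

An \emph{essential matrix} is a product $[t]_\times R$, where $R\in\SO(3,\RR)$ and $[t]_\times$ is the matrix of $u\mapsto t\times u$ for a nonzero $t\in\RR^3$. It records the relative position of two calibrated cameras \cite[\S 9.6]{HZ}. The Zariski closure of these matrices in complex projective space $\PP^8$ is the \emph{essential variety} $\cE_\C$. It has dimension $5$ and degree $10$ \cite{Dem}.

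The planes in $\PP^8$ that meet $\cE_\C$ form a hypersurface in the Grassmannian, whose equation is the \emph{Chow form} $\Ch(\cE_\C)$. Agarwal, Lee, Sturmfels and Thomas \cite{ALST} asked for this equation, and Fl{\o}ystad, Kileel and Ottaviani \cite{FKO} expressed it as a Pfaffian.

Our aim is a simple proof of the main theorem of \cite{FKO}. Take six pairs of image points $(x^{(i)},y^{(i)})\in\C^2\times\C^2$, and write $\tx=(x_1,x_2,1)^T$ for $x\in\C^2$. The reconstruction problem is the system
\begin{equation}\label{3d}
AX^{(i)}\equiv\tx^{(i)},\qquad BX^{(i)}\equiv\ty^{(i)}\qquad(i=1,\dots,6),
\end{equation}
where $\equiv$ means that the two sides differ by a nonzero factor. A \emph{complex solution} consists of six world points $X^{(i)}\in\PP^3$ and two calibrated cameras $A,B$, that is, complex $3\times4$ matrices whose left $3\times3$ blocks lie in $\SO(3,\C)$.

\begin{theorem}[{\cite[Theorem 1.1]{FKO}}]\label{mainThm}
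There is an explicit skew-symmetric $20\times20$ matrix $\cM(x,y)$, whose entries are integer polynomials of degree $\le(6,6)$ in the coordinates of the $x^{(i)}$ and the $y^{(i)}$, such that:
\begin{enumerate}
\item[(a)] $\cM(x,y)$ is rank-deficient whenever \eqref{3d} has a complex solution;
\item[(b)] \eqref{3d} has a complex solution for all $(x,y)$ in a dense Zariski open subset of the variety where $\cM(x,y)$ is rank-deficient.
\end{enumerate}
\end{theorem}

The matrix is quickly described. Let $E(p,q)$, for $p,q\in\C^4$, be the polarization of Euler's quadratic parametrization \eqref{eq:euler} of rotation matrices. Let $f$ be the column of seven symmetric bilinear forms
\begin{equation}\label{eq:seven}
f_0=p\cdot q,\qquad f_i=(\ty^{(i)})^T\,E(p,q)\,\tx^{(i)}\qquad(i=1,\dots,6).
\end{equation}
Then
\begin{equation}\label{eq:J}
J(p,q)=\frac{1}{p_0q_0}\det\left(f,\ \pd{p_1},\ \pd{p_2},\ \pd{p_3},\ \pd{q_1},\ \pd{q_2},\ \pd{q_3}\right)
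\end{equation}
is a cubic form in $p$ and a cubic form in $q$, and $\cM(x,y)$ is its matrix of coefficients. There are $20$ cubic monomials in four variables, which accounts for the size. Exchanging $p$ and $q$ swaps three pairs of columns, which accounts for the skew-symmetry.

The only earlier proof that we know is that of \cite{FKO}. It realizes $\cE_\C$ as a hyperplane section of a symmetric determinantal variety, and builds an Ulrich sheaf there with an equivariant resolution of ranks $20,60,60,20$. Exactness rests on a \texttt{Macaulay2} computation, skew-symmetry on a plethysm, and the passage to the Chow form on a theorem of Eisenbud and Schreyer \cite{ESW}. Here all of that is replaced by Proposition \ref{prop:E}, Lemma \ref{lem:J} and Proposition \ref{prop:rank}. Apart from linear algebra and dimension counting, Theorem \ref{mainThm} needs two textbook results: rotations come from unit quaternions (Fact \ref{fact:spin}), and the theorems of Bertini and B\'ezout hold on $\PP^3\times\PP^3$ (Fact \ref{fact:bezout}).

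The ingredients have precedents. The equations \eqref{eq:seven} and their symmetry are due to Horn \cite{Horn}. Emiris \cite{Emi} applied sparse resultants to them for five points, and Kasten, Galun and Basri \cite{KGB} applied Dixon resultants to a related system. The form $J$ is a toric Jacobian in the sense of \cite{Cox,CDS}. Determinantal formulas of B\'ezout type for the resultant of bilinear forms are known from \cite{WZ,CK,DE}. Proposition \ref{prop:rank} is a formula of this kind, and we prove it directly. The proof diagonalizes a matrix on a general fiber of a projection, a known device that appears in general form in Agostini, Kummer and Park \cite[Theorem A]{AKP}. Our contribution is the observation that the Jacobian of Horn's equations is the required skew-symmetric matrix, together with a verification that comes down to the identity \eqref{eq:swap}.

In \S\ref{sec:bilinear} we translate \eqref{3d} into the equations \eqref{eq:seven}. In \S\ref{sec:jacobian} we show that seven bilinear forms have a common zero exactly when the coefficient matrix of their Jacobian is singular. In \S\ref{sec:chow} we read off the Chow form and prove Theorem \ref{mainThm}.

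\section{The essential variety has a bilinear parametrization}\label{sec:bilinear}

\subsection{Quaternion description}

Identify $q=(q_0,q_1,q_2,q_3)\in\C^4$ with the complex quaternion $q_0+q_1\mathbf{i}+q_2\mathbf{j}+q_3\mathbf{k}$, with \emph{scalar part} $q_0$ and \emph{vector part} $(q_1,q_2,q_3)$. Identify $\C^3$ with the quaternions of scalar part $0$. The conjugate $\bar q$ is obtained by negating the vector part, and $p\cdot q=\sum p_aq_a$. Complex conjugation is never used. The scalar part of $p\bar q$ is $p\cdot q$, and $q\bar q=\bar qq=q\cdot q$. For $t,u\in\C^3$, the vector part of $tu$ is $t\times u$. For $t\ne0$ the matrix $[t]_\times$ has kernel $\C t$, hence rank $2$.

The following is the usual double covering of $\SO(3,\C)$; see \cite[\S 20.2]{FH}.

\begin{fact}\label{fact:spin}
If $q\cdot q=1$, then the map $R_q\colon u\mapsto qu\bar q$ on $\C^3$ lies in $\SO(3,\C)$. Every element of $\SO(3,\C)$ is of this form.
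\end{fact}

For $p,q\in\C^4$, let $E(p,q)$ be the $3\times3$ matrix sending $u\in\C^3$ to the vector part of $pu\bar q$:
\[
E(p,q)\,u=\tfrac12\,(pu\bar q+qu\bar p).
\]
It is bilinear and symmetric in $p$ and $q$. For $p=q$ it is Euler's matrix
\begin{equation}\label{eq:euler}
E(q,q)=\begin{pmatrix}
q_0^2+q_1^2-q_2^2-q_3^2 & 2q_1q_2-2q_0q_3 & 2q_1q_3+2q_0q_2\\
2q_1q_2+2q_0q_3 & q_0^2-q_1^2+q_2^2-q_3^2 & 2q_2q_3-2q_0q_1\\
2q_1q_3-2q_0q_2 & 2q_2q_3+2q_0q_1 & q_0^2-q_1^2-q_2^2+q_3^2
\end{pmatrix}.
\end{equation}
We recover $E(p,q)$ on replacing $q_a^2$ by $p_aq_a$ and $2q_aq_b$ by $p_aq_b+p_bq_a$, so its entries have integer coefficients. Put
\[
Y=\{(p,q)\in\PP^3\times\PP^3 \mid p\cdot q=0\}.
\]
This is a $\PP^2$-bundle over $\PP^3$, so it is irreducible of dimension $5$.

\begin{prop}\label{prop:E}
\textup{(i)} The matrices $E(p,q)$ with $p\ne0$, $p\cdot q=0$ and $q\cdot q=1$ are exactly the matrices $[t]_\times R$ with $0\ne t\in\C^3$ and $R\in\SO(3,\C)$.

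\textup{(ii)} The nine entries of $E(p,q)$, together with $p\cdot q$, span all symmetric bilinear forms on $\C^4$. In particular, $E(p,q)\neq0$ at every point of $Y$.
\end{prop}

\begin{proof}
(i) Let $q\cdot q=1$. Each $p$ is uniquely of the form $tq$, with $t=p\bar q$, and $p\cdot q=0$ says that $t\in\C^3$. In that case $pu\bar q=t\,(R_qu)$ has vector part $t\times R_qu$, so $E(p,q)=[t]_\times R_q$. Now apply Fact \ref{fact:spin}.

(ii) It suffices to treat the associated quadratic forms. Sums and differences of opposite off-diagonal entries in \eqref{eq:euler} give the six products $q_aq_b$ with $a<b$. Signed sums of $q\cdot q$ and the diagonal entries give the four squares $q_a^2$. So if $E(p,q)=0$ and $p\cdot q=0$, then $\ell(p)\ell(q)=0$ for every linear form $\ell$, which forces $p=0$ or $q=0$.
\end{proof}

\subsection{Description by cameras}

The next lemma is the standard epipolar constraint, with attention to the degenerate cases.

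\begin{lemma}\label{lem:cameras}
\textup{(i)} If \eqref{3d} has a complex solution, then the forms \eqref{eq:seven} have a common zero in $\PP^3\times\PP^3$.

\textup{(ii)} Conversely, \eqref{3d} has a complex solution if these forms have a common zero $(p,q)$ with
\begin{equation}\label{eq:good}
q\cdot q\ne0,\qquad E(p,q)\,\tx^{(i)}\ne0,\qquad E(p,q)^T\,\ty^{(i)}\neq0\qquad(i=1,\dots,6).
\end{equation}
\end{lemma}

\begin{proof}
(i) Write $A=[\,R_1\,|\,t_1\,]$ and $B=[\,R_2\,|\,t_2\,]$, and put $R=R_2R_1^{-1}$. Then $B-RA=[\,0\,|\,t\,]$ for some $t\in\C^3$. Applying this matrix to $X^{(i)}$ shows that $\ty^{(i)}$ lies in the span of $R\tx^{(i)}$ and $t$. If $t=0$, this stays true when $t$ is replaced by any nonzero vector. So there is $t\ne0$ with $\ty^{(i)}\cdot(t\times R\tx^{(i)})=0$ for all $i$, and Proposition \ref{prop:E}(i) gives the common zero.

(ii) Scale $q$ so that $q\cdot q=1$, and write $E(p,q)=[t]_\times R$. The vector $t\times R\tx^{(i)}$ is nonzero and orthogonal to $\ty^{(i)}$, so $\ty^{(i)}=\lambda_iR\tx^{(i)}+\mu_it$ for some $\lambda_i,\mu_i\in\C$. Here $\lambda_i\ne0$, because $E(p,q)^T$ kills $t$ but not $\ty^{(i)}$. Thus $A=[\,I\,|\,0\,]$, $B=[\,R\,|\,t\,]$ and $X^{(i)}=(\lambda_i\tx^{(i)}:\mu_i)$ solve \eqref{3d}.
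\end{proof}

\section{Jacobians of seven bilinear forms on \texorpdfstring{$\PP^3\times\PP^3$}{P3 x P3}}\label{sec:jacobian}

In this section $f=(f_0,\dots,f_6)^T$ is an arbitrary column of bilinear forms on $\C^4\times\C^4$, and $J$ is given by \eqref{eq:J}.

\subsection{Definition of the coefficient matrix}

Let $D(p,q)$ be the $7\times8$ matrix of partial derivatives of $f$ with respect to $p_0,\dots,p_3,q_0,\dots,q_3$. By bilinearity, it acts on $(u,v)\in\C^4\times\C^4$ by
\begin{equation}\label{eq:D}
D(p,q)\,(u,v)=f(u,q)+f(p,v).
\end{equation}
Hence its kernel always contains $(-p,q)$. The form $J$ detects when the kernel is larger.

\begin{lemma}\label{lem:J}
\textup{(i)} $J$ is a polynomial, homogeneous of bidegree $(3,3)$ in $(p,q)$. Its coefficients are alternating multilinear functions of $f_0,\dots,f_6$, defined over $\ZZ$.

\textup{(ii)} For $p,q\neq0$, we have $J(p,q)\ne0$ if and only if $(-p,q)$ spans $\ker D(p,q)$.

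\textup{(iii)} If all the $f_i$ are symmetric, then $J(q,p)=-J(p,q)$.
\end{lemma}

\begin{proof}
Number the columns of $D$ from $0$ to $7$, and let $\delta_j$ be $(-1)^j$ times the minor omitting column $j$. By Cramer's rule, $\delta=(\delta_0,\dots,\delta_7)$ spans $\ker D$ when $D$ has rank $7$, and is zero otherwise. In both cases it is a multiple of $(-p,q)$. Since $f=\sum_ap_a\,\partial f/\partial p_a$, the determinant in \eqref{eq:J} equals $p_0\delta_4$. So $\delta_4=q_0J$, and therefore
\begin{equation}\label{eq:cramer}
\delta=J\cdot(-p,q)
\end{equation}
as rational functions. Thus $p_0J$ and $q_0J$ are both polynomials, so $J$ is a polynomial and \eqref{eq:cramer} holds at every point. This gives (ii). The minor $\delta_4=q_0J$ has three columns linear in $p$ and four linear in $q$, and its $i$th row is linear in $f_i$. This gives (i). In (iii), exchanging $p$ and $q$ fixes the first column in \eqref{eq:J} and swaps the other six in three pairs.
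\end{proof}

\begin{definition}\label{def:M}
Let $m(p)$ be the column of the $20$ cubic monomials in $p_0,\dots,p_3$. The \emph{coefficient matrix} of $f$ is the $20\times20$ matrix $\cM(f)$ with $J(p,q)=m(p)^T\,\cM(f)\,m(q)$.
\end{definition}

By Lemma \ref{lem:J}(iii), $\cM(f)$ is skew-symmetric when the $f_i$ are symmetric.

\subsection{The rank of the coefficient matrix}

The number $20$ is also the degree of $\PP^3\times\PP^3$: if $h_1,h_2$ are the two hyperplane classes, then $(h_1+h_2)^6=\binom63=20$. Combined with Bertini's theorem \cite[III.10.9]{Har}, this B\'ezout count reads as follows.

\begin{fact}\label{fact:bezout}
Six general members of a base-point-free linear system of bilinear forms on $\PP^3\times\PP^3$ meet transversally in exactly $20$ points.
\end{fact}

\begin{prop}\label{prop:rank}
The matrix $\cM(f)$ is singular if and only if $f_0,\dots,f_6$ have a common zero in $\PP^3\times\PP^3$. If $(p,q)$ is a common zero, then $\cM(f)\,m(q)=0$.
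\end{prop}

\begin{proof}
Suppose that $f(p,q)=0$ with $p,q\ne0$. For every $r\neq0$, the kernel of $D(r,q)$ contains the independent vectors $(p,0)$ and $(-r,q)$. By Lemma \ref{lem:J}(ii), the cubic form $r\mapsto J(r,q)$ is zero. So $\cM(f)$ kills the nonzero vector $m(q)$.

Suppose that there is no common zero. An invertible linear change of $f_0,\dots,f_6$ multiplies $J$ by a nonzero constant. So by Fact \ref{fact:bezout} we may assume that $f_1,\dots,f_6$ meet transversally in $20$ points $(p^{(k)},q^{(k)})$. The form $f_0$ vanishes at none of them, and we scale the representatives so that
\[
f(p^{(k)},q^{(k)})=(1,0,\dots,0)^T\qquad(k=1,\dots,20).
\]
We claim that $J(p^{(k)},q^{(l)})\ne0$ exactly when $k=l$.

By transversality, the last six rows of $D(p^{(k)},q^{(k)})$ are independent. They kill $(p^{(k)},0)$, and the first row does not. So the rank is $7$, and $J(p^{(k)},q^{(k)})\neq0$. For $k\ne l$, formula \eqref{eq:D} gives
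\begin{equation}\label{eq:swap}
D(p^{(k)},q^{(l)})\,(-p^{(l)},q^{(k)})=-f(p^{(l)},q^{(l)})+f(p^{(k)},q^{(k)})=0.
\end{equation}
The vector $(-p^{(l)},q^{(k)})$ is not a multiple of $(-p^{(k)},q^{(l)})$, since the $k$th and $l$th points of $\PP^3\times\PP^3$ are distinct. So $J(p^{(k)},q^{(l)})=0$, which proves the claim.

Let $P$ and $Q$ be the $20\times20$ matrices with columns $m(p^{(k)})$ and $m(q^{(k)})$. The claim says that $P^T\cM(f)\,Q$ is an invertible diagonal matrix. Hence $\cM(f)$ is invertible.
\end{proof}

\begin{example}
Regard $p$ and $q$ as binary cubics, and let $f$ list the seven coefficients of their product. Then $J=\delta_4/q_0$ is, up to sign, Sylvester's resultant of $p$ and $q$. The $20$ points in the proof are the ordered factorizations of a general sextic into two cubics. The claim says that two cubic factors of that sextic are coprime exactly when they are complementary.
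\end{example}

\section{The Chow form and six point correspondences}\label{sec:chow}

\subsection{An explicit matrix for the Chow form}

We first record the formula for $\Ch(\cE_\C)$, although Theorem \ref{mainThm} does not depend on it. Let $V\subset\PP^8$ be an irreducible variety of dimension $5$. By \cite[Chapter 3, \S2]{GKZ}, the forms on the Grassmannian that vanish on all planes meeting $V$ are the multiples of one form $\Ch(V)$, whose degree is $\deg V$.

Present a plane in $\PP^8$ as the kernel of a $6\times9$ matrix $Z$ of rank $6$. The rows $Z_1,\dots,Z_6$ are linear forms on $3\times3$ matrices, and the maximal minors of $Z$ are the dual Pl\"ucker coordinates of the plane.

\begin{prop}\label{prop:chow}
Let $f_0=p\cdot q$ and $f_i=Z_i(E(p,q))$ for $i=1,\dots,6$. Then $\cM(f)$ is a skew-symmetric matrix of integer linear forms in the maximal minors of $Z$, and its Pfaffian is $\Ch(\cE_\C)$.
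\end{prop}

\begin{proof}
By Lemma \ref{lem:J}, the matrix is skew-symmetric, and its entries are alternating multilinear functions of the rows of $Z$, defined over $\ZZ$. Such functions are integer combinations of the maximal minors.

By Proposition \ref{prop:E}, $E$ defines a morphism $Y\to\PP^8$ whose image is the closure of the complex matrices $[t]_\times R$. This image is $\cE_\C$, since $\RR^3\times\SO(3,\RR)$ is Zariski dense in $\C^3\times\SO(3,\C)$. By Proposition \ref{prop:rank}, the Pfaffian vanishes exactly on the planes that meet $\cE_\C$. So it is a nonzero multiple of $\Ch(\cE_\C)$, and it remains to compare degrees.

The Pfaffian has degree $10$. By Proposition \ref{prop:E}(ii), the image of $(p,q)\in Y$ determines the quadratic form $\ell\mapsto\ell(p)\ell(q)$ up to scale, and hence the unordered pair of points $\{p,q\}$. So $Y\to\cE_\C$ is generically two-to-one, and $\deg\cE_\C=\frac12(h_1+h_2)^6=10$ as well.
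\end{proof}

\subsection{An explicit matrix for point correspondences}

\begin{proof}[Proof of Theorem \textup{\ref{mainThm}}]
Let $\cM(x,y)=\cM(f)$, with $f$ as in \eqref{eq:seven}. These forms are symmetric and defined over $\ZZ$. The form $f_0$ does not involve the image points, and $f_i$ has degree $\le(1,1)$ in $(x^{(i)},y^{(i)})$. By Lemma \ref{lem:J}, $\cM(x,y)$ is a skew-symmetric matrix of integer polynomials of degree $\le(6,6)$. Part (a) follows from Lemma \ref{lem:cameras}(i) and Proposition \ref{prop:rank}.

For (b), let $H\subset\C^{24}$ be the zero set of $\det\cM(x,y)$. As it is defined by one equation, each irreducible component of $H$ has dimension at least $23$. By Proposition \ref{prop:rank}, $H$ is the projection of
\[
\Gamma=\{(p,q,x,y)\in Y\times\C^{24}\mid f_1=\dots=f_6=0\}.
\]
Let $\Gamma'\subset\Gamma$ be the closed subset where \eqref{eq:good} fails. We show that $\dim\Gamma'\le22$.

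The fiber of $\Gamma$ over $(p,q)\in Y$ is the product of six copies of
\[
C=\{(\xi,\eta)\in\C^2\times\C^2\mid\tilde\eta^TE(p,q)\,\tilde\xi=0\},
\]
and $\dim C\le3$ because $E(p,q)\neq0$ by Proposition \ref{prop:E}(ii). We split $Y$ into two parts.
\begin{itemize}
\item The locus $q\cdot q=0$ in $Y$ has dimension $4$. Over it, $\Gamma'$ has dimension at most $4+6\cdot3=22$.
\item Where $q\cdot q\ne0$, the matrix $E(p,q)$ has rank $2$ by Proposition \ref{prop:E}(i). So $E(p,q)\,\tilde\xi=0$ for at most one $\xi$, and $E(p,q)^T\tilde\eta=0$ for at most one $\eta$. The failure of \eqref{eq:good} therefore confines one of the six pairs to a set of dimension at most $2$. Over this locus, $\Gamma'$ has dimension at most $5+2+5\cdot3=22$.
\end{itemize}
Since $Y$ is projective, the projection $H'$ of $\Gamma'$ is closed in $H$. It has dimension at most $22$, so it contains no component of $H$. Thus $H\setminus H'$ is open and dense in $H$. At each of its points the forms \eqref{eq:seven} have a common zero satisfying \eqref{eq:good}, and Lemma \ref{lem:cameras}(ii) gives a solution of \eqref{3d}.
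\end{proof}

\begin{remark}
The same count gives $\dim\Gamma\le5+6\cdot3=23$. So $\det\cM(x,y)$ is not the zero polynomial, and $H$ is a hypersurface.
\end{remark}

We close by showing how the cameras appear in the kernel of the matrix.

\begin{example}
The first example in \cite[\S4]{FKO} uses the cameras $A=[\,I\,|\,0\,]$ and $B=[\,R\,|\,t\,]$ with
\[
R=\frac19\begin{pmatrix}7&4&4\\-4&-1&8\\4&-8&1\end{pmatrix},\qquad t=\begin{pmatrix}0\\0\\1\end{pmatrix}.
\]
Take $q=(2,-2,0,-1)$ and $p=tq=(1,0,-2,2)$. Then $p\cdot q=0$, and \eqref{eq:euler} gives
\[
E(q,q)=9R,\qquad E(p,q)=\begin{pmatrix}4&1&-8\\7&4&4\\0&0&0\end{pmatrix}=9\,[t]_\times R.
\]
For any six correspondences produced by these cameras, both $(p,q)$ and $(q,p)$ are common zeros of \eqref{eq:seven}. By Proposition \ref{prop:rank}, the kernel of $\cM(x,y)$ contains the two independent integer vectors $m(2,-2,0,-1)$ and $m(1,0,-2,2)$.
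\end{example}

\end{document}
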